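\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cl}{cl}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\code}{code}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{On non-degenerate convex codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A convex code lists the groups of neurons that can fire together when their receptive fields are convex. Codes of {\it non-degenerate} covers, which do not depend on whether the fields contain their boundaries, have been proposed as the standard model for neuroscience. We show that such a code can force its receptive fields to be curved: there is a non-degenerate cover in $\R^5$, made of four ellipsoids and finitely many polytopes, whose code has no realization by polytopes in any dimension. The cause is a second-order obstruction, which we determine exactly for a family of quadratic covers. In contrast, flatness is never forced, because every bounded non-degenerate cover is diffeomorphic to a strictly convex one. Finally, we show that no algorithm recognizes the codes of non-degenerate covers, or even separates the codes of covers in general position in $\R^3$ from non-convex codes.
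\end{abstract}

\maketitle

\section{Introduction.}

Many neurons are active on one region of a stimulus space, their {\it receptive field}, and silent elsewhere. For hippocampal place cells \cite{OD} these regions are roughly convex. Given a {\it cover} $\U=\{U_1,\dots,U_n\}$, that is, a family of subsets of $\R^d$, call $\{i\mid x\in U_i\}$ the {\it pattern} at $x$. The possible responses of the population form the code
$$\code(\U)=\bigl\{\,\{i\mid x\in U_i\}\ \big|\ x\in\R^d\,\bigr\}\subseteq 2^{[n]}.$$
A code is {\it open convex} or {\it closed convex} if it arises from a cover by open, respectively closed, convex sets \cite{CIVY,CGIK}. It is {\it polytope convex} if these sets can be taken to be convex polyhedra, either all open or all closed.\footnote{One may also restrict $x$ to a stimulus space that contains the $U_i$. Our non-realizability proofs use only non-empty codewords, so they hold under that convention too.} Cruz, Giusti, Itskov and Kronholm \cite{CGIK} discovered that open and closed convexity differ, and singled out covers for which the difference disappears.

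\begin{definition}\label{def:nd}
A cover by open convex sets is {\it non-degenerate}\footnote{For open convex covers this agrees with \cite[Definition 2.10]{CGIK}. That definition implies \eqref{eq:nd} by \cite[Lemma 5.5]{CGIK}. Conversely, \eqref{eq:nd} gives its condition (ii), by joining a common boundary point to a common interior point, and (ii) implies (i) by \cite[Lemma 2.11]{CGIK}.} if, for every non-empty $\sigma\subseteq[n]$,
\begin{equation}\label{eq:nd}
\bigcap_{i\in\sigma}\Cl U_i\neq\varnothing\quad\Longrightarrow\quad\bigcap_{i\in\sigma}U_i\neq\varnothing .
\end{equation}
The code of such a cover is called {\it non-degenerately convex}.
\end{definition}

Passing to closures does not change the code of a non-degenerate cover. Since noisy recordings cannot detect whether a field contains its boundary, these codes were proposed in \cite{CGIK} as the standard model, and the problem of describing them combinatorially was left open. Two questions are basic here. Which shapes are needed to realize these codes? Can one tell from a list of codewords whether a realization exists?\\

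Topological and geometric obstructions to convexity were found in \cite{GI,LSW,CFS,J19}, and non-degeneracy was studied further in \cite{Chan,J24}. The main candidate for a full description is due to Kunin, Lienkaemper and Rosen \cite{KLR}. They proved that a code has a realization by open polytopes if and only if it is a minor of the code of a representable oriented matroid, and asked whether every open convex code has such a realization. Bukh and Jeffs \cite{BJ} proved that this is so in the plane, and deduced that planar convexity is decidable. In general, recognizing convex codes is $\exists\R$-hard \cite{KLR}, and recognizing codes of good covers is undecidable \cite{CFS}.

If all small perturbations of a cover have the same code, then polytopes clearly suffice. One might expect the same of non-degenerate covers, in which no sets merely touch. Our main result is that this is false.

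\begin{theorem}\label{thm:curved}
There is a non-degenerate cover in $\R^5$, consisting of four open ellipsoids and finitely many open polytopes, whose code is not polytope convex in any dimension.
\end{theorem}

Thus the question of \cite{KLR} has a negative answer, and representable oriented matroids do not account even for the codes of the standard model. The reason is geometric. A code can force four boundaries to meet along a surface. A polyhedral surface bends along creases, one direction at a time, while a smooth surface can bend in several directions at once. The second kind of bending can keep all four sets convex in situations where the first cannot. Proposition \ref{prop:sep} turns this into an exact criterion. Petrunin \cite{Pet} used a similar principle to obstruct polyhedral approximation of positively curved Riemannian manifolds.

While curvature cannot always be removed, it can always be added.

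\begin{theorem}\label{thm:strict}
Let $\U$ be a non-degenerate cover by bounded sets in $\R^d$. There is a diffeomorphism $\Psi$ of $\R^d$, arbitrarily close to the identity, such that all the sets $\Psi^{-1}(U_i)$ are strictly convex.
\end{theorem}

A non-degenerately convex code therefore never forces a flat piece of boundary. In spite of this flexibility, the class has no description that can be checked by an algorithm. We say that a cover by bounded open convex sets is {\it in general position} if all open convex covers sufficiently close to it in the Hausdorff distance have the same code (cf.\ \cite{CGIK}).

\begin{theorem}\label{thm:undec}
Let $\mathfrak A$ be a class of codes that contains the codes of all covers in general position in $\R^3$, and each of whose members is open convex or closed convex. Then membership in $\mathfrak A$ is undecidable. In particular, non-degenerate convexity is undecidable, both in unrestricted dimension and in each fixed dimension $d\geq3$.
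\end{theorem}

The number three cannot be lowered in the first statement, by \cite{BJ}. The theorem also applies to the codes that are both open and closed convex, and to the classes considered in \cite{CFS,KLR,BJ}.

Theorems \ref{thm:curved} and \ref{thm:undec} share one tool, Proposition \ref{prop:frame}, by which sets in general position pin down exact rational points in every realization. We do not know whether Theorem \ref{thm:curved} holds in $\R^3$ or $\R^4$, or whether every non-degenerately convex code has a semialgebraic realization.

\section{Non-degenerate covers can be made strictly convex.}

We push the boundaries along a common transversal vector field, with an exponential weight. Creating convexity with such a weight is a standard device in the theory of Carleman estimates \cite{Hor}.

\begin{proof}[Proof of Theorem \ref{thm:strict}]
Let $N$ be the compact set of pairs $(x,\nu)$ such that, for some $i$, we have $x\in\partial U_i$ and $\nu$ is an outer unit normal of $U_i$ at $x$. Given a boundary point $x$, condition \eqref{eq:nd} provides a point $p$ lying in every $U_i$ whose boundary contains $x$. Then $\ip{\nu}{x-p}>0$ for all $(x,\nu)\in N$, and by compactness also for all $(x',\nu)\in N$ with $x'$ near $x$. A partition of unity now gives a smooth, compactly supported vector field $v$ with $\ip{\nu}{v(x)}\geq c>0$ on $N$.

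Let $C$ bound the first and second derivatives of $v$, and put $w(x)=e^{M|x|^2}v(x)$. For $(x,\nu)\in N$, a unit vector $\xi$ and $s=\ip{x}{\xi}$,
$$e^{-M|x|^2}\partial_\xi^2\ip{\nu}{w}(x)\ \geq\ c\,(4M^2s^2+2M)-4M|s|C-C\ \geq\ 2Mc-\frac{C^2}{c}-C .$$
Fix $M$ so that the last expression is positive. There is then $r>0$ such that $\ip{\nu}{w}$ is strictly convex on the ball $B(x,3r)$ for every $(x,\nu)\in N$. For small $t>0$ the map $\Psi=\mathrm{id}+tw$ is a diffeomorphism that moves points by less than $r$.

Let $V=\Psi^{-1}(U_i)$, $y\in\partial V$ and $x_0=\Psi(y)$. Inside $B(x_0,r)$, the set $\Cl U_i$ is cut out by its supporting half-spaces at points $x\in B(x_0,r)$, because the nearest-point projection is $1$-Lipschitz. Hence, in a small ball around $y$, the set $\Cl V$ is an intersection of sublevel sets of the strictly convex functions $\ip{\nu}{\Psi}$. A closed, connected, locally convex set is convex \cite{Tie}, so $\Cl V$ and its interior $V$ are convex. For a normal $\nu$ at $x_0$, the function $\ip{\nu}{\Psi}$ attains its maximum over $\Cl V$ at $y$ and is strictly convex near $y$. Thus $y$ is an extreme point of $\Cl V$.
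\end{proof}

\section{Codes can locate points.}

It is convenient to prescribe only part of a code.

\begin{definition}
A {\it system} consists of finitely many variables $U_i$, a list of variables required to be non-empty, and a list of {\it relations}
\begin{equation}\label{eq:rel}
\bigcap_{i\in\sigma}U_i\subseteq\bigcup_{j\in\tau}U_j ,
\end{equation}
where $\sigma\neq\varnothing$ and $\tau$ may be empty. A {\it solution} is a cover by convex sets that meets these requirements. Compact convex sets, each empty or with non-empty interior, satisfy \eqref{eq:rel} {\it strictly} if it holds with $\Int U_j$ in place of $U_j$ on the right.
\end{definition}

Relation \eqref{eq:rel} says that no codeword contains $\sigma$ and misses $\tau$. So whether a convex cover solves a system depends only on its code. The next two lemmas are proved in Section \ref{app:strict}.

\begin{lemma}\label{lem:gp}
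A relation that holds strictly also holds for all convex sets sufficiently close to the given ones. A system with a strict solution in $\R^d$ has a solution in general position in $\R^d$.
\end{lemma}

\begin{lemma}\label{lem:thick}
Suppose that compact convex sets $K_1,\dots,K_n$ satisfy finitely many relations in which each set on the right is either a fixed open set, or a variable whose index exceeds all indices on the left. Then there are arbitrarily small $0<\eps_1<\dots<\eps_n$ such that the closed $\eps_i$-neighborhoods of the $K_i$ satisfy these relations strictly.
\end{lemma}

An {\it anchor} is a requirement $a\in U_i$, where $a\in\R^d$ is a given rational point. Codes do not see coordinates, so anchors can be enforced only up to a projective map. By a {\it projective map} $\varphi:\Omega\to\R^D$ on a convex set $\Omega$ we mean an affine map divided by an affine function that is positive on $\Omega$. It need not be injective. Taking preimages under $\varphi$ preserves relations and convexity. It also preserves being open, closed or polyhedral, relative to $\Omega$.

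\begin{proposition}\label{prop:frame}
Given a system $\Sigma$ and finitely many anchors in $\R^d$, $d\geq2$, one can compute an open simplex $\Omega$, containing the anchor points and the unit ball, and a system $\Sigma^+\supseteq\Sigma$ with the following properties.
\begin{itemize}
\item[(i)] Suppose the variables of $\Sigma$ are assigned compact convex sets in $\R^d$ that contain their anchors in their interiors. Then the new variables can be assigned convex bodies so that all new relations hold strictly.
\item[(ii)] For every solution of $\Sigma^+$ in any $\R^D$, by open sets or by closed sets, there is a projective map $\varphi:\Omega\to\R^D$ such that the sets $\varphi^{-1}(U_i)$ contain their anchors.
\end{itemize}
\end{proposition}

The proof is given in Section \ref{app:frame}. It uses von Staudt's construction of rational points from a projective frame. As in the work of Mn\"ev and Shor \cite{Mn,Sh}, each step is loosened in such a way that an exact configuration can still be recovered.

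\section{Non-degenerate codes need not be polytope convex.}

\subsection{Quadratic covers.}
Let $\nu_1,\dots,\nu_n\in\R^k$ be non-zero vectors, the first $k$ of which are the standard basis. Assume that the cone
$$\Gamma=\{\beta\in\R^k\mid\ip{\nu_j}{\beta}\geq0\text{ for all }j\}$$
has non-empty interior. Let $\D$ be the code of the open half-spaces $\{\ip{\nu_j}{\cdot}>0\}$. Let $Q:\R^m\to\R^k$ be a map whose components are quadratic forms, and assume that each form $q_j=\ip{\nu_j}{Q}$ is positive semidefinite. On $\R^m\times\R^k$ consider the convex functions
$$f_j(x,w)=q_j(x)-\ip{\nu_j}{w}.$$
The sets $\{f_j<0\}$ have code $\D$, as the substitution $\beta=w-Q(x)$ shows. All their boundaries contain the graph of $Q$.

Let $B$ be the open unit ball of $\R^{m+k}$. An {\it $\eta$-approximation} is a family of convex polyhedra $P_1,\dots,P_n$, all open or all closed, such that the pattern at every point of $B$ belongs to $\D$, and
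\begin{equation}\label{eq:approx}
B\cap\{f_j\leq-\eta\}\ \subseteq\ B\cap P_j\ \subseteq\ \{f_j<\eta\}\qquad\text{for all }j.
\end{equation}
We call $Q$ {\it separable}\footnote{The term comes from the theory of tensor products of cones; see \cite{ALPP}. Our assumption places $Q$ in the maximal tensor product of $\Gamma$ with the positive semidefinite cone. The separable maps form the minimal tensor product.} if it is a finite sum
\begin{equation}\label{eq:sep}
Q(x)=\sum_s\beta_s\ip{\xi_s}{x}^2,\qquad\beta_s\in\Gamma,\quad\xi_s\in\R^m .
\end{equation}

\begin{proposition}\label{prop:sep}
There is an $\eta$-approximation for every $\eta>0$ if and only if $Q$ is separable.
\end{proposition}

\begin{proof}
Suppose that \eqref{eq:sep} holds. Let $\chi$ be a convex piecewise linear function close to $t^2$ on a large interval, and put $W(x)=\sum_s\beta_s\chi(\ip{\xi_s}{x})$. Each $\ip{\nu_j}{W}$ is convex and piecewise linear. So the sets $\{\ip{\nu_j}{w-W(x)}>0\}$ are open polyhedra with code $\D$, and they satisfy \eqref{eq:approx}.

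Conversely, consider $\eta$-approximations with $\eta\to0$. Fix closed cubes $X\subset\R^m$ and $Y\subset\R^k$, centered at the origin, with $X\times Y\subset B$ and $Q(X)\subseteq\frac12Y$. Below, $o(1)$ is uniform on $X\times Y$.

\medskip\noindent{\it Step 1: the normals converge.}
If $z\in\partial P_j\cap(X\times Y)$, then every outer unit normal of $P_j$ at $z$ is within $o(1)$ of the unit vector along
\begin{equation}\label{eq:normal}
\nabla f_j(z)=(\nabla q_j(x),-\nu_j),\qquad z=(x,w).
\end{equation}
Indeed, take a subsequence along which the points and the normals converge. By \eqref{eq:approx}, the limit point lies on the smooth hypersurface $\{f_j=0\}$, and the limit normal supports $B\cap\{f_j<0\}$ there. Only one unit vector does so.

\medskip\noindent{\it Step 2: the first $k$ boundaries meet in a piecewise linear graph.}
Let $i\leq k$. Keep only those defining inequalities of $P_i$ that become equalities somewhere on $\partial P_i\cap(X\times Y)$. They determine $\Int P_i$ and $\Cl P_i$ inside $X\times Y$, as one sees by following segments from a point of $\Int P_i\cap(X\times Y)$. By Step 1 each of them can be solved for $w_i$, and the coefficients of the other coordinates of $w$ are then $o(1)$. So inside $X\times Y$,
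$$\Int P_i=\{w_i>h_i(x,w)\},\qquad\Cl P_i=\{w_i\geq h_i(x,w)\},$$
where $h_i$ is a maximum of finitely many affine functions, is independent of $w_i$, and is $o(1)$-Lipschitz in $w$. By \eqref{eq:approx}, $|h_i(x,w)-q_i(x)|\leq\eta$ on $X\times Y$.

Put $h=(h_1,\dots,h_k)$. For small $\eta$ and each $x\in X$, the map $h(x,\cdot)$ is a contraction of $\R^k$ that sends $Y$ into $\Int Y$. Let $W(x)$ be its fixed point. Then $W\to Q$ uniformly on $X$. The graph of $W$ is a finite union of compact polytopes, so $W$ is continuous and piecewise linear. It lies on $\partial P_1,\dots,\partial P_k$.

\medskip\noindent{\it Step 3: the other boundaries contain this graph.}
The map $w\mapsto w-h(x,w)$ is a homeomorphism of $\R^k$. Hence every subset of $[k]$ occurs as a pattern of $P_1,\dots,P_k$ arbitrarily close to $z=(x,W(x))$. Fix $j>k$, and let $S^+$ and $S^-$ index the positive and the negative coordinates of $\nu_j$. We have $S^+\neq\varnothing$ because $\Gamma$ has interior. By the definition of $\D$, a codeword of $\D$ that meets $[k]$ in $S^+$ contains $j$, and one that meets $[k]$ in $S^-$ does not. Therefore $z\in\partial P_j$.

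\medskip\noindent{\it Step 4: every crease bends almost into $\Gamma$.}
Subdivide $X$ into polytopes on which $W$ is affine. Let $F$ be a wall between two of them, with unit normal $\xi_F$. Near a relative interior point $x_0$ of $F$,
$$W(x)=(\text{affine map})+\beta_F\max\{0,\ip{\xi_F}{x-x_0}\}$$
for some $\beta_F\in\R^k$. The midpoint of the two points of the graph over $x_0\pm t\xi_F$ is $(x_0,W(x_0)+t\beta_F/2)$. For small $t>0$ it lies in every $\Cl P_j$, whereas $(x_0,W(x_0))$ lies on every $\partial P_j$. By \eqref{eq:normal}, $\ip{\nu_j}{\beta_F}\geq-o(1)|\beta_F|$ for all $j$. Compactness of the unit sphere gives
\begin{equation}\label{eq:crease}
\operatorname{dist}(\beta_F,\Gamma)\leq o(1)\,|\beta_F| .
\end{equation}

\medskip\noindent{\it Step 5: averaging.}
Fix a smooth function $\theta\geq0$ with compact support in $\Int X$ and integral $1$. Let $c_F\geq0$ be half of its integral over $F$. Integrating by parts twice, we find for every $y\in\R^m$ that
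\begin{equation}\label{eq:avg}
\sum_Fc_F\,\beta_F\ip{\xi_F}{y}^2=\frac12\int W\,\partial_y^2\theta\ \longrightarrow\ \frac12\int Q\,\partial_y^2\theta=Q(y).
\end{equation}
Let $\Lambda$ be the linear functional that sends a quadratic map to the sum of the traces of its components. Since $\Gamma\subseteq\R^k_{\geq0}$, we have $\Lambda(\beta\ip{\xi}{\cdot}^2)\geq|\beta|$ for $\beta\in\Gamma$ and $|\xi|=1$. With \eqref{eq:crease} and \eqref{eq:avg}, this shows that $\sum_Fc_F|\beta_F|$ stays bounded. So replacing each $\beta_F$ by the nearest point of $\Gamma$ changes the left side of \eqref{eq:avg} by $o(1)$, and $Q$ is a limit of separable maps. The cone of separable maps is generated by a compact set on which $\Lambda\geq1$, and is therefore closed. Hence $Q$ is separable.
\end{proof}

\subsection{An example in dimension five.}
Separability is automatic if $m=1$. It is also automatic if $\Gamma$ is simplicial, which is the case for $k\leq2$. The first possible example thus has $m=2$ and $k=3$. Take $n=4$, $\nu_4=\nu_1-\nu_2+\nu_3$, and
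\begin{equation}\label{eq:ex}
q_1=x_1^2,\qquad q_2=\tfrac12(x_1+x_2)^2,\qquad q_3=x_2^2,\qquad q_4=\tfrac12(x_1-x_2)^2 .
\end{equation}
These forms satisfy $q_4=q_1-q_2+q_3$, as they must. The vector $(1,1,1)$ is interior to $\Gamma$. The only constraint on the four numbers $\ip{\nu_j}{\beta}$ is that the first and third have the same sum as the second and fourth. Therefore
$$\D=2^{[4]}\setminus\bigl\{\{1,3\},\{2,4\}\bigr\}.$$

This $Q$ is not separable. Each $q_j$ is the square of a linear form, so in \eqref{eq:sep} the vector $\xi_s$ must be proportional to that form whenever $\ip{\nu_j}{\beta_s}>0$. A non-zero $\beta_s\in\Gamma$ has this property for at least two values of $j$, and no two of the four linear forms are proportional. Hence every term of \eqref{eq:sep} would vanish.

It remains to make a code force an approximation of this example.

\begin{proof}[Proof of Theorem \ref{thm:curved}]
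By Proposition \ref{prop:sep}, fix $\eta>0$ such that \eqref{eq:ex} has no $\eta$-approximation. Define open ellipsoids
$$E_j=\{z\in\R^5\mid f_j(z)+\tfrac{\eta}{2}|z|^2<0\},\qquad j=1,\dots,4 .$$
All four contain $(0,0,t,t,t)$ for small $t>0$. Since $f_1+f_3=f_2+f_4$, the sets $U_j=E_j$ satisfy
\begin{equation}\label{eq:two}
U_1\cap U_3\subseteq U_2\cup U_4,\qquad U_2\cap U_4\subseteq U_1\cup U_3 .
\end{equation}
Choose a rational polytope $A_j\subset E_j$ that contains $\Cl B\cap\{f_j\leq-\eta\}$. Choose finitely many closed rational cubes $A_{jl}$, disjoint from $\Cl E_j$, that cover $\Cl B\cap\{f_j\geq\eta\}$. Let $\Sigma$ have variables $U_j$ and $N_{jl}$, with the relations \eqref{eq:two} and $U_j\cap N_{jl}=\varnothing$. Anchor the vertices of $A_j$ in $U_j$ and those of $A_{jl}$ in $N_{jl}$. Let $\Sigma^+$ be given by Proposition \ref{prop:frame}.

Suppose that $\Sigma^+$ has a solution by open polyhedra, or by closed polyhedra, in some $\R^D$. With $\varphi$ as in Proposition \ref{prop:frame}(ii), write $\varphi^{-1}(U_j)=\Omega\cap P_j$, where $P_j$ is a polyhedron. Then $P_j$ contains $A_j$ and misses every $A_{jl}$, which gives \eqref{eq:approx}. By \eqref{eq:two}, all patterns on $B$ belong to $\D$. This is an $\eta$-approximation, a contradiction. Thus no solution of $\Sigma^+$ has a polytope convex code.

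We now build a non-degenerate solution. Assign $\Cl E_j$ to $U_j$, and a cube slightly larger than $A_{jl}$ to $N_{jl}$. By Proposition \ref{prop:frame}(i), we can extend this assignment so that all relations other than \eqref{eq:two} hold strictly. By Lemma \ref{lem:gp}, we obtain a solution of $\Sigma^+$ by taking $U_j=E_j$ and replacing all other sets by nearby open polytopes. It remains a solution if each polytope is dilated by a factor $1+t$ about an interior point, for small $t\geq0$.

Suppose that the closures of some subfamily have a common point $z$ at parameter $t$. At every larger parameter, $z$ is interior to the polytopes of the subfamily. Moving $z$ slightly toward a common point of the four ellipsoids then gives a common point of the open sets. So each subfamily violates \eqref{eq:nd} for at most one $t$, and the cover is non-degenerate for all but finitely many $t$.
\end{proof}

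\section{Non-degenerate convexity is undecidable.}

We record the run of a counter machine by points on a parabola. Points in convex position were used for this purpose by Monniaux \cite{Mon19,Mon26}, in the study of polyhedral invariants of programs. Here the simulation has to be expressed by a code, and has to survive perturbation of all the sets.

\subsection{A planar simulation.}
It is undecidable whether a deterministic two-counter machine halts when started with both counters zero \cite{Min}. Following Conway \cite{Con}, we turn a machine with states $0,\dots,S-1$ into an iteration on integers. If at time $t$ the state is $q$ and the counters are $c_1,c_2$, put
$$k=2^{c_1}3^{c_2}5^{t+2},\qquad n_t=Sk+q .$$
Write $k=6m+j$ with $0\leq j<6$, so that $m\geq1$. The residue $j$ shows which counters vanish. If $q$ is not a halting state, the pair $(q,j)$ therefore determines the next state $q'$ and the factor $\rho\in\{5,10,15,\frac52,\frac53\}$ by which $k$ is multiplied, and $\rho j$ is an integer. The step is
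$$6Sm+(Sj+q)\ \longmapsto\ 6S\rho m+(S\rho j+q').$$
We obtain finitely many rules $a_rm+b_r\mapsto a'_rm+b'_r$ ($m\geq1$), with integers $a_r,a_r'\geq1$ and $b_r,b_r'\geq0$, and with disjoint domains. They generate the strictly increasing sequence $n_0,n_1,\dots$, which is finite exactly when the machine halts.

In the $(u,v)$-plane let $\Theta$ be the triangle $0\leq v\leq u\leq1$. It contains $o=(0,0)$ and the points $\gamma(m)=(1/m,1/m^2)$, $m\geq1$. The projective transformation
$$g_{a,b}(u,v)=\frac{(au+bv,\ v)}{a^2+2abu+b^2v}$$
maps $\Theta$ onto a triangle, and $\gamma(m)$ to $\gamma(am+b)$. Put $s=g_{1,1}$, $g_r=g_{a_r,b_r}$ and $g_r'=g_{a_r',b_r'}$. Consider planar sets $K,J,O,O',X_r,Y_r$, subject to the anchors and relations
\begin{equation}\label{eq:plain}
\begin{gathered}
\gamma(n_0)\in K,\qquad o\in O,\qquad\gamma(1)\in O',\\
K\cap O=\varnothing,\qquad J\cap O'=\varnothing,\qquad X_r\subseteq J\cup Y_r,
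\end{gathered}
\end{equation}
and to the {\it transport conditions}
\begin{equation}\label{eq:trans}
s^{-1}(J\cap s\Theta)\subseteq J,\qquad g_r^{-1}(K\cap g_r\Theta)\subseteq X_r,\qquad g_r'(Y_r\cap\Theta)\subseteq K .
\end{equation}
The set $K$ holds the run, and $J$ absorbs the unwanted points that convexity creates.

\begin{lemma}\label{lem:planar}
(a) If \eqref{eq:plain} and \eqref{eq:trans} hold, and $K\cap\Theta$ and $O\cap\Theta$ are both open or both closed in $\Theta$, then the machine halts.

(b) If the machine halts, then \eqref{eq:plain} and \eqref{eq:trans} can be satisfied by compact convex planar sets, with each left side in \eqref{eq:trans} contained in the interior of the right side.
\end{lemma}

\begin{proof}
(a) We have $\gamma(1)\notin J$, and $\gamma(m+1)\in J$ implies $\gamma(m)\in J$. So $J$ contains no $\gamma(m)$. Suppose $\gamma(n_t)\in K$ and $n_t=a_rm+b_r$. Then $\gamma(m)$ lies in $X_r$, hence in $Y_r$, and so $\gamma(n_{t+1})\in K$. An infinite run would thus give points of $K\cap\Theta$ converging to $o\in O$. In both the open and the closed case this contradicts $K\cap O=\varnothing$.

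(b) Let the run be $n_0,\dots,n_T$. On the half-plane $v>0$ use the projective coordinates $(x,y)=(u/v,1/v)$, which preserve convexity. In these coordinates $\gamma(m)=(m,m^2)$, the triangle $\Theta$ is given by $1\leq x\leq y$, and
$$g_{a,b}(x,y)=(ax+b,\ a^2y+2abx+b^2).$$
The functions $\ell_m=y-2mx+m^2$ satisfy
$$\ell_m(\gamma(n))=(m-n)^2,\qquad\ell_{am+b}\circ g_{a,b}=a^2\ell_m .$$
Put $R=n_T^2+2$. For small numbers $\eps_t>0$ and $0<\delta_1<\delta_2<\dots<\delta$, let $D_t$ be the closed disc of radius $\eps_t$ about $\gamma(n_t)$, and define
\begin{align*}
K&=\conv(D_0\cup\dots\cup D_T),\\
J&=\{(x,y)\in[0,R]\times[\tfrac12,R]\mid\ell_m(x,y)\geq\delta_m\text{ for all }m\geq1\}.
\end{align*}
For $m>2R$ we have $\ell_m\geq\frac12$ on this rectangle, so only the indices $m\leq2R$ matter. Take $O=\{o\}$ and $O'=\{\gamma(1)\}$. The maps $g_{a,b}$ preserve the line $v=0$, which misses $K$ and $J$, so its points play no further role.

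Suppose $p\in\Theta$ and $s(p)\in J$. Then $1\leq x(p)\leq y(p)<y(s(p))\leq R$, and $\ell_m(p)=\ell_{m+1}(s(p))>\delta_m$ for all $m$. Hence $p\in\Int J$.

Next let $A_r=g_r^{-1}(K\cap g_r\Theta)$. We claim that the parameters can be chosen so that
\begin{equation}\label{eq:claim}
g_r'(A_r\setminus\Int J)\subset\Int K\qquad\text{for all }r.
\end{equation}
Let $p\in A_r\setminus\Int J$. Since $y(p)\leq y(g_r(p))<R$, the point $p$ is interior to the rectangle. So $\ell_m(p)<\delta$ for some $m\leq2R$. With $n=a_rm+b_r$ this gives $\ell_n(g_r(p))<a_r^2\delta$. Only finitely many $n$ can occur, so $\ell_n\geq(n-n_t)^2-L\eps_t$ on $D_t$, where $L$ is independent of the small parameters. Require $L\eps_t\leq\frac12$ and $a_r^2\delta\leq\frac12$. Then $n=n_t$ for some $t$, since otherwise $\ell_n\geq\frac12$ on $K$. Rule $r$ applies to $n_t$, so $t<T$ and $n_{t+1}=a_r'm+b_r'$.

Write $g_r(p)=(1-\lambda)z+\lambda z'$, with $z\in D_t$ and $z'$ in the hull of the other discs. Evaluating $\ell_n$ gives $\lambda/2\leq L\eps_t+a_r^2\delta$. The map $g_r'g_r^{-1}$ is affine in $(x,y)$ and sends $\gamma(n_t)$ to $\gamma(n_{t+1})$. Therefore
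$$|g_r'(p)-\gamma(n_{t+1})|\leq L'(\eps_t+\delta),$$
where $L'$ is again independent of the small parameters. Choose $\eps_T,\eps_{T-1},\dots,\eps_0,\delta$ in this order so that $L'(\eps_t+\delta)<\eps_{t+1}$ for all $t<T$. This proves \eqref{eq:claim}.

Finally, let $Y_r$ be a small closed neighborhood of $\conv(A_r\setminus\Int J)$. Then $g'_r(Y_r\cap\Theta)\subset\Int K$ and $A_r\subset\Int J\cup\Int Y_r$. So a small closed neighborhood of $A_r$ serves as $X_r$.
\end{proof}

\subsection{From the plane to a code.}
The third dimension is used to express transport conditions by relations. The following lemma is proved in Section \ref{app:trans}.

\begin{lemma}\label{lem:trans}
Let $g:\Theta_0\to\Theta_6$ be a rational projective bijection between rational triangles in $\R^3$. One can compute rational triangles $\Theta_1,\dots,\Theta_5$ and rational points $c_1,\dots,c_6$ with the following properties. The point $c_i$ is not in the plane of $\Theta_i$. For $p\in\Theta_{i-1}$, the segment $[p,c_i]$ meets $\Theta_i$ in a point $\pi_i(p)$. Moreover, $\pi_6\circ\dots\circ\pi_1=g$.
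\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:undec}]
Given a machine, we define a system $\Sigma$ with anchors in $\R^3$, identifying the $(u,v)$-plane with $\R^2\times\{0\}$. Start from \eqref{eq:plain}. Each condition in \eqref{eq:trans} has the form $g(Z\cap\Theta_0)\subseteq Z'$. For each of them, apply Lemma \ref{lem:trans} and add new variables $T_0,\dots,T_6$ and $C_1,\dots,C_6$. Anchor the vertices of $\Theta_i$ in $T_i$ and the point $c_i$ in $C_i$, and add the relations
\begin{equation}\label{eq:chain}
Z\cap T_0\subseteq C_1,\qquad C_i\cap T_i\subseteq C_{i+1}\quad(1\leq i\leq5),\qquad C_6\cap T_6\subseteq Z' .
\end{equation}
For convex sets that contain their anchors, \eqref{eq:chain} implies $g(Z\cap\Theta_0)\subseteq Z'$. Form $\Sigma^+$ as in Proposition \ref{prop:frame}.

Suppose that $\Sigma^+$ has an open or a closed solution in some dimension. Pull it back by the map of Proposition \ref{prop:frame}(ii), and intersect with the plane. By Lemma \ref{lem:planar}(a), the machine halts.

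Conversely, suppose that the machine halts, and take the planar sets of Lemma \ref{lem:planar}(b). For each transport condition put $Z_0=Z\cap\Theta_0$ and $Z_i=\pi_i(Z_{i-1})$, and set
$$T_i=\Theta_i,\qquad C_i=\conv(Z_{i-1}\cup\{c_i\}).$$
Then $C_i\cap T_i=Z_i$. So \eqref{eq:chain} holds, even with $Z'$ replaced by the fixed open cylinder $(\Int_{\R^2}Z')\times\R$. After this replacement, Lemma \ref{lem:thick} applies with the variables in the following order: all the $T_i$; the $X_r$; the other planar variables; the $C_i$ by increasing $i$. In particular, $T_6$ is thickened by less than $Z'$. The part of the thickened $T_6$ inside the cylinder is therefore interior to the thickened $Z'$. We obtain a strict solution of $\Sigma$ with all anchors in the interiors of their sets. By Proposition \ref{prop:frame}(i) and Lemma \ref{lem:gp}, $\Sigma^+$ has a solution in general position in $\R^3$.

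List the finitely many codes on the variables of $\Sigma^+$ that meet its requirements. We have shown that the machine halts if and only if one of them belongs to $\mathfrak A$. Hence $\mathfrak A$ is undecidable.

For the last assertion, note that a cover in general position satisfies \eqref{eq:nd}, since enlarging its sets slightly does not change its code. Multiplying all sets by one open cube preserves both the code and \eqref{eq:nd}.
\end{proof}

\section{Appendix: supporting proofs.}

\subsection{Proofs of Lemmas \ref{lem:gp} and \ref{lem:thick}.}\label{app:strict}

\begin{proof}[Proof of Lemma \ref{lem:gp}]
Suppose that the sets $K_i$ satisfy \eqref{eq:rel} strictly. By compactness, for some $\delta>0$ the $\delta$-neighborhood of $\bigcap_{i\in\sigma}K_i$ is covered by the sets $K_j^-=\{x\mid B(x,\delta)\subseteq K_j\}$, $j\in\tau$. By separation, a convex set at distance less than $\delta$ from $K_j$ contains $K_j^-$. The intersection of sets close enough to the $K_i$, $i\in\sigma$, lies in the above neighborhood. This proves the first statement.

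Now take a strict solution. Empty sets will be left unchanged. There is $\eps>0$ such that every open convex cover at distance less than $\eps$ from it is a solution. Call a pattern {\it robust} if it occurs at a point that lies on no boundary. Robust patterns persist under small perturbations. Among the covers at distance less than $\eps$, choose $\U$ with the largest number of robust patterns.

Let $\V$ be close to $\U$, and let $\sigma$ be its pattern at some point. Shrink each $V_j$, $j\notin\sigma$, slightly toward an interior point. This makes $\sigma$ robust and retains the robust patterns of $\U$. By maximality, $\sigma$ is one of them. So for all $\V$ near $\U$, $\code(\V)$ is the set of robust patterns of $\U$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:thick}]
Choose $\eps_n>\eps_{n-1}>\dots>\eps_1$ in this order. When we reach the largest index $i$ on the left of a relation, the sets on its right are already fixed, and their interiors cover the original left side. By compactness they also cover the intersection of the closed $\eps_i$-neighborhoods, if $\eps_i$ is small. The remaining radii are smaller still.
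\end{proof}

\subsection{Proof of Proposition \ref{prop:frame}.}\label{app:frame}

Let $\Delta$ be a rational simplex whose interior $\Omega$ contains the anchor points and the unit ball. Denote its vertices by $e_0,\dots,e_d$, its homogeneous barycentric coordinates by $[x_0:\dots:x_d]$, and its barycenter by $b$. For $i\neq j$ and $r>0$, let $e_{ij}(r)$ be the point of the edge $[e_i,e_j]$ with $x_i=rx_j$, and put
$$H_{ij}(r)=\Delta\cap\{x_i=rx_j\}=\conv\bigl(\{e_{ij}(r)\}\cup\{e_l\mid l\neq i,j\}\bigr).$$
Starting from $e_0,\dots,e_d,b$, we construct points by two operations.
\begin{itemize}
\item[(I)] If the convex hulls of several finite sets of constructed points have exactly one common point $p$, construct $p$.
\item[(II)] If $q\in\Omega$ is constructed and $i\neq j$, construct $p=e_{ij}(q_i/q_j)$.
\end{itemize}

\begin{lemma}\label{lem:construct}
Every rational point of $\Omega$ can be constructed, by a sequence of operations that can be computed.
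\end{lemma}

\begin{proof}
Call $r$ {\it available} if $e_{ij}(r)$ can be constructed for all $i\neq j$. Operation (II) applied to $b$ shows that $1$ is available. If $r$ is available, then so is $1/r$. To obtain $r+1$, take distinct indices $i,j,k$. Intersect $H_{kj}(r)$, the sets $H_{lj}(1)$ for $l\neq i,j,k$, and
$$\Delta\cap\{x_i=x_j+x_k\}=\conv\bigl(\{e_{ij}(1),e_{ik}(1)\}\cup\{e_l\mid l\neq i,j,k\}\bigr).$$
The result is the point with $x_i=r+1$, $x_k=r$ and all other coordinates $1$, and (II) then gives $e_{ij}(r+1)$. By the Euclidean algorithm all positive rationals are available. Finally, a rational point $a\in\Omega$ is the intersection of the sets $H_{i0}(a_i/a_0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:frame}]
Fix a construction of all the anchor points, in which no point is repeated. Introduce a variable $P_p$ for each point $p$ in it, and require the $P_{e_i}$ to be non-empty. Introduce variables $F_I$, for non-empty $I\subseteq\{0,\dots,d\}$, and $W_0,\dots,W_d$, with the relations
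$$P_{e_i}\subseteq F_I\ \ (i\in I),\qquad F_I\subseteq\bigcup_{i\in I}W_i,\qquad\bigcap_{i=0}^dW_i\subseteq P_b,\qquad P_b\cap F_I=\varnothing\ \ (|I|\leq d).$$
For a step of type (I) that uses the finite sets $S_1,\dots,S_t$, add new variables $G_1,\dots,G_t$ and the relations
$$P_q\subseteq G_l\ \ (q\in S_l),\qquad G_1\cap\dots\cap G_t\subseteq P_p .$$
For a step of type (II), add new variables $L_1,L_2,M_1,M_2$ and, for $c=1,2$, the relations
$$F_{\{i,j\}}\subseteq L_1\cup P_p\cup L_2,\qquad L_c\subseteq M_c,\qquad P_{e_l}\subseteq M_c\ \ (l\neq i,j),\qquad P_q\cap M_c=\varnothing .$$
Call this system $\Phi$. Let $\Sigma^+$ consist of $\Sigma$, $\Phi$, and a relation $P_a\subseteq U_i$ for each anchor $a\in U_i$.

\medskip
(i) Put $P_{e_i}=\{e_i\}$ and $P_b=\{b\}$. Let $F_I$ be the face of $\Delta$ spanned by $I$, and let $W_i$ be the part of $\Delta$ where $x_i$ is a largest coordinate. We claim that, for every $\eps>0$, this extends to a solution of $\Phi$ by compact sets with $p\in P_p\subset B(p,\eps)$ for all $p$. We argue by induction on the number of steps, using a smaller number $\eps'$ for the earlier steps.

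In a step of type (I), let $G_l$ be the hull of the sets $P_q$, $q\in S_l$, and let $P_p=\bigcap_lG_l$. By compactness, $P_p$ shrinks to $\{p\}$ as $\eps'\to0$. In a step of type (II), let $P_p$ be a short segment of the edge, centered at $p$. Let $L_1,L_2$ be the closures of the two remaining parts of the edge, and let $M_c$ be the hull of $L_c$ and the vertices $e_l$, $l\neq i,j$. Neither $M_c$ contains $q$, so both miss $P_q$ when $\eps'$ is small. This proves the claim.

Order the variables as $P_{e_i},F_I,W_i,P_b$, and then step by step, with $G_l$ before $P_p$ and $L_c$ before $M_c$. Lemma \ref{lem:thick} turns our solution into a strict one, with $P_p\subset B(p,2\eps)$. For small $\eps$ the relations $P_a\subseteq U_i$ also hold strictly.

\medskip
(ii) Choose an affine map $\alpha:\Delta\to\R^D$ with $\alpha(e_i)\in P_{e_i}$. It sends the face spanned by $I$ into $F_I$, so this face is covered by the sets $\alpha^{-1}(W_i)$, $i\in I$. These sets are all closed or all open in $\Delta$. The Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM} states that under these conditions all $d+1$ sets have a common point $b'$.\footnote{The open case follows from the closed one, by shrinking the open sets slightly to closed sets with the same covering property.} Then $\alpha(b')\in P_b$. Since $P_b$ misses $F_I$ for $|I|\leq d$, we have $b'\in\Omega$. Define a projective map on $\Delta$ by
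$$\varphi([x_0:\dots:x_d])=\alpha([b'_0x_0:\dots:b'_dx_d]).$$
It satisfies $\varphi(e_i)\in P_{e_i}$ and $\varphi(b)\in P_b$.

We show by induction that $\varphi(p)\in P_p$ for every constructed point. In a step of type (I), the convex set $\varphi^{-1}(G_l)$ contains $S_l$, and hence $p$, for each $l$. In a step of type (II), we have $\varphi(p)\in F_{\{i,j\}}$. If $\varphi(p)$ were in $L_c$, then $\varphi^{-1}(M_c)$ would contain $H_{ij}(q_i/q_j)$, and with it $q$. This is impossible, since $\varphi(q)\in P_q$. So $\varphi(p)\in P_p$ in both cases. In particular, $\varphi(a)\in P_a\subseteq U_i$ for each anchor.
\end{proof}

\subsection{Proof of Lemma \ref{lem:trans}.}\label{app:trans}

\begin{proof}
For $p\in\R^3$ write $\hat p=(p,1)\in\R^4$. We first move one vertex of a triangle $aa_2a_3$ to a point $a'$ outside its plane. Given $\lambda>1$, put $c=a'+(a'-a)/(\lambda-1)$, so that $\hat a+(\lambda-1)\hat c=\lambda\hat a'$. The point $c$ is not in the plane of $a'a_2a_3$. If $\hat p=t\hat a+t_2\hat a_2+t_3\hat a_3$ with non-negative coefficients, then
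$$\hat p+t(\lambda-1)\hat c=t\lambda\hat a'+t_2\hat a_2+t_3\hat a_3 .$$
So $[p,c]$ meets the new triangle. The resulting map is induced by the linear map that sends $\hat a$ to $\lambda\hat a'$ and fixes $\hat a_2$ and $\hat a_3$.

Let $a_1,a_2,a_3$ be the vertices of $\Theta_0$, and put $b_i=g(a_i)$. Then $g$ is induced by a linear map $\hat a_i\mapsto w_i\hat b_i$ with positive rational $w_i$. After a common rescaling, $w_i>1$. Choose rational points $m_1,m_2,m_3$. Move $a_i$ to $m_i$ with $\lambda=2$, for $i=1,2,3$, and then move $m_i$ to $b_i$ with $\lambda=w_i$. In each of the six moves, the new vertex lies outside the current plane as long as one non-zero polynomial in the $m_i$ does not vanish. So suitable $m_i$ can be found by enumeration. The composition sends $\hat a_i$ to $2w_i\hat b_i$, and therefore equals $g$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALPP} G.~Aubrun, L.~Lami, C.~Palazuelos and M.~Pl\'avala, Entangleability of cones, {\it Geom. Funct. Anal.} 31 (2021), 181--205.

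\bibitem{BJ} B.~Bukh and R.~A.~Jeffs, Planar convex codes are decidable, {\it SIAM J. Discrete Math.} 37 (2023); arXiv:2207.06290.

\bibitem{Chan} P.~Chan, K.~Johnston, J.~Lent, A.~Ruys de Perez and A.~Shiu, Nondegenerate neural codes and obstructions to closed-convexity, {\it SIAM J. Discrete Math.} 37 (2023), 114--145.

\bibitem{CFS} A.~Chen, F.~Frick and A.~Shiu, Neural codes, decidability, and a new local obstruction to convexity, {\it SIAM J. Appl. Algebra Geom.} 3 (2019), 44--66.

\bibitem{Con} J.~H.~Conway, Unpredictable iterations, in {\it Proceedings of the 1972 Number Theory Conference}, Boulder, 49--52.

\bibitem{CGIK} J.~Cruz, C.~Giusti, V.~Itskov and B.~Kronholm, On open and closed convex codes, {\it Discrete Comput. Geom.} 61 (2019), 247--270. Numbering follows the arXiv version.

\bibitem{CIVY} C.~Curto, V.~Itskov, A.~Veliz-Cuba and N.~Youngs, The neural ring: an algebraic tool for analyzing the intrinsic structure of neural codes, {\it Bull. Math. Biol.} 75 (2013), 1571--1611.

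\bibitem{GI} C.~Giusti and V.~Itskov, A no-go theorem for one-layer feedforward networks, {\it Neural Comput.} 26 (2014), 2527--2540.

\bibitem{Hor} L.~H\"ormander, {\it Linear Partial Differential Operators}, Springer, 1963.

\bibitem{J19} R.~A.~Jeffs, Sunflowers of convex open sets, {\it Adv. in Appl. Math.} 111 (2019), 101935.

\bibitem{J24} R.~A.~Jeffs, Open, closed, and non-degenerate embedding dimensions of neural codes, {\it Discrete Comput. Geom.} 71 (2024), 764--786.

\bibitem{KKM} B.~Knaster, C.~Kuratowski and S.~Mazurkiewicz, Ein Beweis des Fixpunktsatzes f\"ur $n$-dimensionale Simplexe, {\it Fund. Math.} 14 (1929), 132--137.

\bibitem{KLR} A.~Kunin, C.~Lienkaemper and Z.~Rosen, Oriented matroids and combinatorial neural codes, {\it Combinatorial Theory} 3 (2023), no.~1, \#14.

\bibitem{LSW} C.~Lienkaemper, A.~Shiu and Z.~Woodstock, Obstructions to convexity in neural codes, {\it Adv. in Appl. Math.} 85 (2017), 31--59.

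\bibitem{Min} M.~Minsky, {\it Computation: Finite and Infinite Machines}, Prentice-Hall, 1967.

\bibitem{Mn} N.~E.~Mn\"ev, The universality theorems on the classification problem of configuration varieties and convex polytopes varieties, in {\it Topology and Geometry: Rohlin Seminar}, Lecture Notes in Math. 1346, Springer, 1988, 527--543.

\bibitem{Mon19} D.~Monniaux, On the decidability of the existence of polyhedral invariants in transition systems, {\it Acta Inform.} 56 (2019); arXiv:1709.04382.

\bibitem{Mon26} D.~Monniaux, The existence of polyhedral invariants is undecidable for linear systems, arXiv:2609.31146 (2026).

\bibitem{OD} J.~O'Keefe and J.~Dostrovsky, The hippocampus as a spatial map, {\it Brain Res.} 34 (1971), 171--175.

\bibitem{Pet} A.~Petrunin, Polyhedral approximations of Riemannian manifolds, {\it Turkish J. Math.} 27 (2003), 173--187.

\bibitem{Sh} P.~Shor, Stretchability of pseudolines is NP-hard, in {\it Applied Geometry and Discrete Mathematics}, Amer. Math. Soc., 1991, 531--554.

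\bibitem{Tie} H.~Tietze, \"Uber Konvexheit im kleinen und im gro{\ss}en und \"uber gewisse den Punkten einer Menge zugeordnete Dimensionszahlen, {\it Math. Z.} 28 (1928), 697--707.

\end{thebibliography}

\end{document}
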